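\documentclass{article}
\usepackage{latexsym,amssymb,amsmath}
\begin{document}
\begin{center}
{\bf A short proof of Robinson's bound for the norm of a non-regular generalized character}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\medskip
\noindent {\bf INTRODUCTION AND NOTATION:} Throughout, $G$ is a
non-trivial finite group, $\rho$ is its regular character, ${\rm
Irr}(G)$ is its set of complex irreducible characters, and $b$ is
the largest of their degrees. For a group $X,$ we write $X^{\#} = X
\setminus \{1\}.$ Given a generalized character $\theta$ of $G,$ put
$$\sigma(G^{\#},\theta) = \sum_{g \in G^{\#}} |\theta(g)|^{2}
= |G|\langle \theta,\theta \rangle - \theta(1)^{2},$$ and let $m(G)$
be the least value of this integer as $\theta$ runs over the
generalized characters which are not multiples of $\rho.$

\medskip
Robinson showed in [1] that $m(G) \geq |{\rm Irr}(G)| - 1,$ and in
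[2] and [3] that $m(G) = |G| - b^{2}$ for nilpotent $G.$ In [4], he
proved that $m(G) \geq |G|/b - 1$ in general, and determined when
equality holds. His proof, the only earlier one known to us, starts
from a minimizing $\theta.$ It treats the irreducible case
separately, uses arguments from [2] and [3] to find the
multiplicities in $\theta$ by rounding to the nearest integer,
reduces to multiplicities $0$ and $1,$ and then determines $|G|$
through a series of estimates.

\medskip
The proof in this note needs none of those steps. We normalize an
arbitrary $\theta$ to be orthogonal to the trivial character. Its
degree is then at most $b\langle \theta,\theta \rangle$ and at most
$\sigma(G^{\#},\theta),$ and a single identity turns these two facts
into both the bound and the conditions for equality.

\medskip
Several ingredients come from earlier work. The inequality
$\theta(1) \leq \sigma(G^{\#},\theta)$ appears in [4] for a
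minimizing $\theta,$ after that has been shown to be integer-valued.
We obtain it without rationality by the averaging argument of
Burnside's theorem on zeros of characters (see [6, Lemma 3.14 and
Theorem 3.15]). In the case of equality, we arrive at the same
character and normal subgroup as [4]. Our treatment of centralizers
is an easy instance of Robinson's observation in [1] that a
generalized character whose values on $G^{\#}$ are a mixture of
zeros and roots of unity disconnects the prime graph (see also [5,
Theorem 2]). All of these steps are proved below.

\medskip
Beyond basic character theory, we use only the following textbook
facts about Frobenius groups ([7, Theorems 6.4 and 6.7] and [6,
Theorem 6.34]).

\medskip
\noindent {\bf (F)} \emph{Let $K$ be a normal subgroup of $G$ with
$1 < K < G.$ Then $G$ is a Frobenius group with kernel $K$ if and
only if $C_{G}(x) \leq K$ for all $x \in K^{\#}.$ When this holds,
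every non-trivial irreducible character of $K$ induces irreducibly
to $G.$}

\medskip
We first recall from [4] the examples which attain the bound. If $G$
is Abelian, then $b = 1$ and $\sigma(G^{\#},1_{G}) = |G| - 1.$
Suppose instead that $G$ is a Frobenius group with Abelian kernel
$K.$ Every irreducible character of $G$ is a constituent of ${\rm
Ind}_{K}^{G}(\lambda)$ for some linear $\lambda.$ So (F) shows that
$b = [G:K],$ and that the irreducible characters without $K$ in
their kernels all have degree $b.$ Their sum $\theta$ therefore
satisfies $b\theta = \rho - {\rm Ind}_{K}^{G}(1_{K}).$ Thus $\theta$
is $-1$ on $K^{\#}$ and $0$ outside $K,$ and $\sigma(G^{\#},\theta)
= |K| - 1.$ In both cases, $m(G) \leq |G|/b - 1.$

\medskip
\noindent {\bf THEOREM 1 (Robinson [4]):} \emph{Every non-trivial
finite group $G$ satisfies $$m(G) \geq \frac{|G|}{b} - 1.$$ The
groups for which equality holds are precisely the Abelian groups and
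the Frobenius groups with Abelian kernel.}

\medskip
For completeness, we include the two consequences drawn in [4].

\medskip
\noindent {\bf COROLLARY 2:} \emph{Write ${\rm Irr}(G) =
\{\mu_{1},\ldots,\mu_{k}\}.$ If $(a_{1},\ldots,a_{k}) \in
\mathbb{Z}^{k}$ is not a multiple of
$(\mu_{1}(1),\ldots,\mu_{k}(1)),$ then
$$\sum_{i<j} (a_{i}\mu_{j}(1) - a_{j}\mu_{i}(1))^{2} \geq \frac{|G|}{b} - 1.$$}

\medskip
\noindent {\bf COROLLARY 3:} \emph{Suppose that $1 < H \leq G,$ and
that $c$ is the largest irreducible character degree of $H.$ Then
the number $k_{+}(G,H)$ of irreducible characters of $G$ taking a
non-zero value somewhere on $H^{\#}$ satisfies
$$k_{+}(G,H) \leq \frac{c(|H|-1)}{|H|-c}\, \max_{h \in H^{\#}} |C_{G}(h)|.$$}

\begin{center}
{\bf PROOF OF THEOREM 1}
\end{center}
Let $\theta = \sum_{\mu \in {\rm Irr}(G)} a_{\mu}\mu$ be any
generalized character which is not a multiple of $\rho.$ Subtracting
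$\langle \theta,1_{G} \rangle \rho$ and changing sign do not affect
$\sigma(G^{\#},\theta),$ so we may assume that $\langle \theta,1_{G}
\rangle = 0$ and $\theta(1) \geq 0.$ Write
$$d = \theta(1), \qquad r = \langle \theta,\theta \rangle \geq 1, \qquad
\sigma = \sigma(G^{\#},\theta) = r|G| - d^{2}.$$ Since the $a_{\mu}$
are integers, comparison term by term gives
\begin{equation}
d = \sum_{\mu} a_{\mu}\mu(1) \leq \sum_{\mu} a_{\mu}^{2}\,b = rb.
\end{equation}

\medskip
Let $S = \{ g \in G^{\#} : \theta(g) \neq 0 \},$ a non-empty set. An
automorphism of $\mathbb{Q}(e^{2\pi i/|G|})$ sends each $\theta(g)$
to $\theta(g^{t}),$ for a fixed $t$ prime to $|G|,$ and so $g
\mapsto g^{t}$ permutes $S.$ The non-zero algebraic integer
$\prod_{g \in S} \theta(g)$ is therefore rational, and has absolute
value at least $1.$ The arithmetic-geometric mean inequality now
gives $\sigma \geq |S|.$ Also $\sum_{g \in S} \theta(g) = -d,$
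because $\langle \theta,1_{G} \rangle = 0.$ Hence
\begin{equation}
0 \leq \sum_{g \in S} |\theta(g) + 1|^{2} = \sigma - 2d + |S| \leq 2(\sigma - d).
\end{equation}

\medskip
Since $r|G| = \sigma + d^{2},$ we have the identity
\begin{equation}
r\bigl( b(\sigma + 1) - |G| \bigr) = (rb - 1)(\sigma - d) + (d + 1)(rb - d).
\end{equation}
Both terms on the right are non-negative, by (1) and (2). So $\sigma
\geq |G|/b - 1,$ which proves the bound. The examples in the
introduction show that it is attained for the groups listed.

\medskip
Conversely, suppose that $\sigma = |G|/b - 1$ and that $G$ is not
Abelian, so that $b > 1.$ Then (3) forces $\sigma = d = rb,$ whence
$|G| = b(d+1).$ Equality in (1) says that $\theta$ is a sum of
distinct irreducible characters of degree $b,$ so $\rho - b\theta$
is a character. Equality in (2) says that $\theta$ is $-1$ on $S$
and that $|S| = d.$ Thus $\rho - b\theta$ takes the value $b$ on $K
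= S \cup \{1\}$ and the value $0$ elsewhere. Being the kernel of
this character, $K$ is a normal subgroup of $G.$ It has order $rb +
1$ and index $b.$

\medskip
Let $x \in K^{\#},$ and suppose that $x$ commutes with an element
$y$ whose order is a prime $p$ dividing $b.$ As $p$ does not divide
$|K|,$ neither $y$ nor $xy$ lies in $K.$ Expanding $p$-th powers of
signed sums of eigenvalues shows that $\theta(g)^{p} \equiv
\theta(g^{p}) \pmod{p}$ for all $g \in G.$ Since $(xy)^{p} = x^{p},$
we obtain the contradiction
$$0 = \theta(xy)^{p} \equiv \theta(x)^{p} = (-1)^{p} \pmod{p}.$$
Hence $|C_{G}(x)|$ is prime to $b = [G:K],$ and so $C_{G}(x) \leq
K.$ By (F), $G$ is a Frobenius group with kernel $K,$ and each
non-trivial $\lambda \in {\rm Irr}(K)$ induces to an irreducible
character of degree $b\lambda(1).$ The maximality of $b$ gives
$\lambda(1) = 1,$ so $K$ is Abelian. \hfill $\Box$

\medskip
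\noindent {\bf PROOF OF COROLLARY 2:} Put $\theta = \sum_{i}
a_{i}\mu_{i}.$ Since $\sum_{i} \mu_{i}(1)^{2} = |G|,$ Lagrange's
identity shows that the left side is $|G|\langle \theta,\theta
\rangle - \theta(1)^{2},$ and Theorem 1 applies. \hfill $\Box$

\medskip
\noindent {\bf PROOF OF COROLLARY 3:} As in [4], we combine column
orthogonality in $G$ with Theorem 1 for $H$:
$$\sum_{h \in H^{\#}} |C_{G}(h)| = \sum_{\mu \in {\rm Irr}(G)}
\sigma(H^{\#},{\rm Res}^{G}_{H}(\mu)) \geq k_{+}(G,H)\left(
\frac{|H|}{c} - 1 \right).$$ The left side is at most $(|H|-1)
\max_{h \in H^{\#}} |C_{G}(h)|.$ \hfill $\Box$

\medskip
\begin{center}
{\bf REFERENCES}
\end{center}

\medskip
\noindent [1] Robinson, G.R., \emph{A bound on norms of generalized
characters with applications}, Journal of Algebra, {\bf 212} (1999),
660--668.

\medskip
\noindent [2] Robinson, G.R., \emph{More bounds on norms of
generalized characters with applications to $p$-local bounds and
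blocks}, Bulletin of the London Mathematical Society, {\bf 37}
(2005), 555--565.

\medskip
\noindent [3] Robinson, G.R., \emph{On generalized characters of
nilpotent groups}, Journal of Algebra, {\bf 308} (2007), 822--827.

\medskip
\noindent [4] Robinson, G.R., \emph{On the minimal norm of a
non-regular generalized character of an arbitrary finite group},
arXiv:0902.1312 (2009).

\medskip
\noindent [5] Herbig, C., \emph{On generalized characters whose
values on nonidentity elements are sums of at most two roots of
unity}, arXiv:2511.01782 (2025).

\medskip
\noindent [6] Isaacs, I.M., \emph{Character Theory of Finite
Groups}, Academic Press, New York, 1976.

\medskip
\noindent [7] Isaacs, I.M., \emph{Finite Group Theory}, Graduate
Studies in Mathematics, {\bf 92}, American Mathematical Society,
Providence, 2008.
\end{document}
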